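\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[The quantum Rosenberg Conjecture]{On the quantum Rosenberg Conjecture for non-amenable and non-unimodular discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for a unimodular discrete quantum group with the Haagerup property, the only obstruction to turning tracial matrix approximations into approximations in the reduced norm lies in $KK$-theory. Hence the reduced C*-algebra of a hyperlinear quantum group in this class is MF whenever it satisfies the UCT. In the opposite direction, we prove that quasidiagonality forces unimodularity for every discrete quantum group of subexponential growth, and for every finitely generated one whose maximal unimodular quotient is a group.
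\end{abstract}
\maketitle

\section{Introduction}
In \cite{Ros}, Rosenberg proved that a discrete group with quasidiagonal reduced C*-algebra is amenable. The converse, known as the Rosenberg Conjecture, was settled by Tikuisis, White and Winter \cite{TWW} by means of the Universal Coefficient Theorem (UCT). Outside the nuclear setting the role of quasidiagonality is played by the MF property of Blackadar and Kirchberg \cite{BK}. Haagerup and Thorbj{\o}rnsen \cite{HT} established it for the reduced C*-algebras of free groups using random matrices, and many further groups have been treated since, see \cite{Magee} and \cite{GKMP}.

The quantum version of the problem was taken up by Arano and Skalski \cite{AS}. They proved that the $\langle\mathrm{Cof}\rangle$-Baum--Connes property of a discrete quantum group implies the UCT for its reduced C*-algebra, and deduced quasidiagonality when the quantum group is also amenable and unimodular. The dual of $SU_q(2)$ shows that unimodularity cannot simply be omitted, but it was not decided there whether quasidiagonality implies it. Traces and finite-dimensional representations factor through the maximal unimodular quotient \cite{Soltan}. This does not answer the question, as a matrix model may be non-unimodular on a subspace of negligible relative dimension.

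In this paper we examine both hypotheses. We first replace amenability by the Haagerup property. For a unimodular quantum group with this property, an embedding of the reduced C*-algebra in a tracial ultraproduct of matrices lifts to the norm ultraproduct exactly when its $KK$-class does (Theorem \ref{thm:lift}). So in the presence of the $\langle\mathrm{Cof}\rangle$-Baum--Connes property, the Haar trace is MF as soon as it is hyperlinear (Corollary \ref{cor:BC}). The applications include the quantum permutation and reflection groups. No Gaussian construction or Higson--Kasparov theorem is available for quantum groups, and we use instead an estimate for completely positive maps (Lemma \ref{lem:bound}). We then show that for quantum groups of subexponential growth, among others, every norm matrix model is asymptotically unimodular (Theorem \ref{thm:unimod}).

Several of the tools are borrowed. The telescoping in Section \ref{sec:def} comes from Voiculescu's homotopy invariance theorem \cite{Voi}, and the power trick from \cite{CHH}. Homotopies from the trivial to the regular representation were applied to extensions by Manuilov and Thomsen \cite{MT}. Corollary \ref{cor:hl} is a form of the homotopy lifting studied in \cite{MT}, \cite{CS} and \cite{Shulman}. The trace-kernel approach is Schafhauser's \cite{Sch}.

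We fall short of a full answer in two respects. We do not prove the UCT for all amenable discrete quantum groups, and we do not prove that unimodularity is necessary for all amenable quantum groups of exponential growth.

The paper is organised as follows. Section 2 fixes the notation. In Section 3 we connect the trivial representation to the regular one through approximate representations, and in Section 4 we use this path to prove the lifting theorem. Section 5 contains its applications. Section 6, whose main theorem does not depend on Sections 3--5, concerns unimodularity.

\section{Preliminaries}
\subsection{Quantum groups}
Let $\Gamma$ be a countable discrete quantum group with compact dual $\G$ \cite{Wor}. The coefficients of the irreducible representations $U^\alpha=(u^\alpha_{ij})_{i,j=1}^{n_\alpha}$ of $\G$ span a Hopf $*$-algebra $\cO$, with coproduct $\Delta(x)=x_{(1)}\otimes x_{(2)}$, counit $\varepsilon$ and Haar state $h$. Let $(\lambda,\ell^2(\Gamma),\Omega)$ be the GNS representation of $h$. We write $A=C^*_r(\Gamma)$ and $A_u$ for the reduced and universal completions of $\cO$, with norms $\|\cdot\|$ and $\|\cdot\|_u$. Recall that $\Gamma$ is \emph{unimodular} if $h$ is a trace. The elements $\sqrt{n_\alpha}\,u^\alpha_{ij}$ then form an orthonormal basis.

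For linear maps $\pi,\pi'$ on $\cO$ put $\pi*\pi'=(\pi\otimes\pi')\Delta$. If $\Pi$ is a unital representation of $\cO$ on a Hilbert module, then
\[x\Omega\otimes\xi\mapsto x_{(1)}\Omega\otimes\Pi(x_{(2)})\xi\]
is a unitary intertwining $\lambda\otimes1$ with $\lambda*\Pi$. This is \emph{Fell absorption}. Its mirror image shows that $\Delta$ extends to a $*$-homomorphism $A\to A_u\otimes A$ (minimal tensor product).

The quantum group $\Gamma$ has the \emph{Haagerup property} if $\varepsilon$ is a pointwise limit of states $\mu$ on $A_u$ such that $\|(\id\otimes\mu)(U^\alpha)\|\to0$ as $\alpha\to\infty$ \cite{DFSW}. If $\Gamma$ is \emph{$K$-amenable}, then $A_u\to A$ is a $KK$-equivalence \cite{Ver}. We say that $\Gamma$ has \emph{subexponential growth} if $(\dim X^m)^{1/m}\to1$ for every finite-dimensional subspace $X\subset\cO$ containing $1$.

\subsection{Matrix approximations}
Fix a free ultrafilter $\omega$ on $\mathbb N$. Given $k_n\to\infty$, let $Q$ and $N$ be the norm and the tracial ultraproduct of the algebras $M_{k_n}$. They form an extension
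\[0\to J\to Q\xrightarrow{q}N\to0,\]
in which $N$ is a $\mathrm{II}_1$ factor with trace $\tr$. We also write $\tr$ for $\tr\circ q$. A separable C*-algebra is \emph{MF} if it embeds in some $Q$. Quasidiagonal algebras are MF, and nuclear MF algebras are quasidiagonal \cite{BK}. A unimodular $\Gamma$ is \emph{hyperlinear} if there is a trace-preserving $*$-homomorphism from $(A,h)$ to some $N$. The trace $h$ is \emph{MF} if there is one to some $Q$. Since $h$ is faithful, $A$ is then MF.

For a finite set $F\subset\cO$ and a $*$-linear map $\theta$ from $\cO$ to a C*-algebra, put
\[\df_F(\theta)=\max_{x,y\in F}\max\big\{\|\theta(xy)-\theta(x)\theta(y)\|,\ \|\theta(x)\|-\|x\|\big\}.\]
Paths of maps are always pointwise norm continuous.

We write $\cL(\cE)$ and $\cK(\cE)$ for the adjointable and the compact operators on a Hilbert module $\cE$. For a unital C*-algebra $B$, the elements of $KK(A,B)$ are represented by \emph{Cuntz pairs}, that is, pairs of $*$-homomorphisms $A\to\cL(\ell^2\otimes B)$ with compact difference. We need two known results.

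\begin{thm}[{\cite[Theorem 3.8]{DE}}]\label{thm:DE}
If a Cuntz pair $(\varphi,\psi)$ has class zero, then there are a $*$-homomorphism $\gamma\colon A\to\cL(\ell^2\otimes B)$ and unitaries $u_n\in\C1+\cK$ with $u_n(\varphi\oplus\gamma)(a)u_n^*\to(\psi\oplus\gamma)(a)$ for all $a\in A$.
\end{thm}

\begin{thm}[\cite{RS}]\label{thm:RS}
If $A$ satisfies the UCT, then $KK(A,B)\to\mathrm{Hom}(K_*(A),K_*(B))$ is surjective. It is bijective when $K_*(B)$ is divisible.
\end{thm}

\section{Deformation of the trivial representation}\label{sec:def}
In this section and the next, $\Gamma$ is unimodular and has the Haagerup property.

Let $U$ be a $d$-dimensional unitary representation of $\G$ which contains the trivial one and is equivalent to its conjugate. Let $\cO_m$ be the span of the coefficients of $U^{\otimes m}$. Fix $\eta>0$ and an integer $r>2/\eta$. Let $\mu=(1-\delta)\mu'+\delta h$, where $\delta>0$ and $\mu'$ is a state as in the definition of the Haagerup property, and let $(\pi_\mu,H_\mu,\Omega_\mu)$ be its GNS representation. Put $T=(\id\otimes\mu)\Delta$.

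Starting from $H_0=V_0=\C$ and $\pi_0=\varepsilon$, define
\[H_j=H_{j-1}\otimes H_\mu,\qquad\pi_j=\pi_{j-1}*\pi_\mu,\qquad V_j=\pi_j(\cO_r)V_{j-1},\]
where $H_{j-1}\subset H_j$ via $\xi\mapsto\xi\otimes\Omega_\mu$. Let $\theta_j$ be the compression of $\pi_j$ to the finite-dimensional space $V_j$. As $\cO_1$ is a finite-dimensional subcoalgebra, we may take $\mu$ so close to $\varepsilon$ that for all $j$
\begin{equation}\label{eq:step}
\|\pi_{j+1}(x)\xi-\pi_j(x)\xi\|\le\eta\|x\|_u\|\xi\|,\qquad x\in\cO_1,\ \xi\in H_j.
\end{equation}

For $y\in M_n(\cO)$ put $\|y\|_c=\|(\id\otimes h)(y^*y)\|^{1/2}\le\|y\|$. This is the column operator space structure, for which the completely bounded norm of a linear map between subspaces of $\cO$ is its $L^2$-norm. We denote by $\|\theta\|_X$ the completely bounded norm of a map $\theta$ on a subspace $X\subset\cO$ with this structure. If $\theta$ is unital and completely positive (ucp) on $A_u$ and $(x_a)$ is a finite orthonormal basis of $X$, then
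\[\|\theta\|_X\le C_X:=\Big(\sum_a\|x_a\|_u^2\Big)^{1/2}.\]
Also $\|\varepsilon\|_{\cO_m}\le d^m$.

\begin{lem}\label{lem:bound}
There is a constant $K$ such that $\|\theta_m\|_{\cO_m}\le K$ for all $m$.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_D$ be an orthonormal basis of $\cO_r$. The map $R\colon V_{j-1}^D\to V_j$, $(\xi_a)\mapsto\sum_a\pi_j(x_a)\xi_a$, is onto, and
\[R^*\theta_j(y)R=\big[\theta_{j-1}(T(x_a^*yx_b))\big]_{a,b}.\]
Since $T-\delta h(\cdot)1$ is completely positive, taking $y=1$ gives $R^*R\ge\delta$. Since $h$ is a trace, $y\mapsto x_a^*yx_b$ has $L^2$-norm at most $\|x_a\|\|x_b\|$. Hence with $C=\delta^{-1}(\sum_a\|x_a\|)^2$,
\[\|\theta_j\|_{\cO_m}\le C\,\|\theta_{j-1}T\|_{\cO_{m+2r}}.\]

Choose $\kappa>0$ with $C\kappa\le\frac12d^{-2r-1}$. The map $T$ preserves the coefficient space of each $U^\alpha$, and its $L^2$-norm there is $\|(\id\otimes\mu)(U^\alpha)\|$. Let $X$ be the sum of the finitely many coefficient spaces on which this exceeds $\kappa$. Splitting $\cO_{m+2r}$ into its parts in $X$ and $X^\perp$, we obtain
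\[\|\theta_j\|_{\cO_m}\le CC_X+C\kappa\,\|\theta_{j-1}\|_{\cO_{m+2r}}.\]
Iteration gives $\|\theta_m\|_{\cO_m}\le2CC_X+(C\kappa)^md^{m+2rm}\le2CC_X+1$.
\end{proof}

Let $\lambda^\infty$ be the infinite multiple of $\lambda$, acting on a Hilbert space $H$.

\begin{lem}\label{lem:end}
For large $m$ there is an isometric inclusion $V_m\subset H$ such that
\[\|\lambda^\infty(x)\xi-\pi_m(x)\xi\|\le\eta\|x\|_u\|\xi\|,\qquad x\in\cO_1,\ \xi\in\pi_m(\cO_{r-1})V_{m-1}.\]
\end{lem}
\begin{proof}
Put $l=\lfloor m/4\rfloor$. For $y\in M_n(\cO_2)$ and a unit vector $\xi\in\C^n\otimes V_m$, Jensen's inequality and Lemma \ref{lem:bound} give
\[\|\theta_m(y)\xi\|^{2l}\le\langle\pi_m((y^*y)^l)\xi,\xi\rangle\le K\|y\|^{2l}.\]
So the unital self-adjoint map $\theta_m|_{\cO_2}$ has completely bounded norm at most $K^{1/2l}$ for the \emph{reduced} norm. By \cite[Corollary B.9]{BO} and Arveson's extension theorem, it lies within $2(K^{1/2l}-1)$ of the restriction of a ucp map $A\to B(V_m)$. That map is a pointwise limit of compressions of $\lambda^\infty$ \cite[Proposition 1.7.1]{BO}.

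Thus for large $m$ we can include $V_m$ in $H$ so that the compression $\theta'$ of $\lambda^\infty$ is as close to $\theta_m$ on $\cO_2$ as we wish. For $x,\xi$ as in the statement we have $\pi_m(x)\xi\in V_m$, and so
\[\|\lambda^\infty(x)\xi-\pi_m(x)\xi\|^2=\langle\theta'(x^*x)\xi,\xi\rangle-2\operatorname{Re}\langle\theta'(x)\xi,\pi_m(x)\xi\rangle+\|\pi_m(x)\xi\|^2.\]
The right hand side vanishes if $\theta'$ is replaced by $\theta_m$.
\end{proof}

\begin{prop}\label{prop:path}
For every finite $F\subset\cO$ and $\epsilon>0$ there is a path of ucp maps $y_t\colon A_u\to B(H)$, $t\in[0,1]$, such that $y_0=\lambda^\infty$, $y_1$ has $\varepsilon$ as a direct summand, and
\[\|y_t(xx')-y_t(x)y_t(x')\|<\epsilon,\qquad x,x'\in F.\]
\end{prop}
\begin{proof}
Choose $U$ with $F\subset\cO_1$, and $m$ as in Lemma \ref{lem:end}. Regard $H_m$ and $H$ as subspaces of $(H_m\ominus V_m)\oplus H$. Redefine $\pi_{m+1}=\lambda^\infty$ and $H_{m+1}=H$, and extend each $\pi_j$ by zero outside $H_j$.

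Let $e_0$ and $e_{m+1}$ be the projections onto $V_0$ and $H$. For $1\le j\le m$ let $p_{j,s}$ be the projection onto $\pi_j(\cO_s)V_{j-1}$, and put $e_j=\frac1r\sum_{s=0}^{r-1}p_{j,s}$. Take $x\in\cO_1$ with $\|x\|_u\le1$. The operator $\pi_j(x)$ is tridiagonal for the filtration $(p_{j,s})_s$. Together with \eqref{eq:step} and Lemma \ref{lem:end}, this gives
\begin{equation}\label{eq:adm}
e_{j+1}e_j=e_j,\qquad\|[e_j,\pi_j(x)]\|\le\eta,\qquad\|(\pi_{j+1}(x)-\pi_j(x))\operatorname{supp}(e_j)\|\le\eta
\end{equation}
for $0\le j\le m$.

Now scale $e_0$ continuously to zero, then $e_1$, and so on up to $e_m$. All intermediate sequences, which we still call $(e_j)$, satisfy \eqref{eq:adm}. For each of them put $e_{-1}=0$ and $f_j=(e_j-e_{j-1})^{1/2}$. Then $W=(f_j)_j\colon H\to\bigoplus_jH_j$ is an isometry. Define
\[y(x)=W^*\Big(\bigoplus_j\pi_j(x)\Big)W.\]
The projection $WW^*$ is tridiagonal, with diagonal entries $e_j-e_{j-1}$ and off-diagonal entries $(e_j-e_j^2)^{1/2}$. By \eqref{eq:adm}, every entry of $[WW^*,\bigoplus_j\pi_j(x)]$ is bounded by a function of $\eta$ alone, which tends to zero with $\eta$. The norm of the commutator is at most three times this bound, whatever the value of $m$. So all the maps $y$ are multiplicative on $F$ up to $\epsilon$, once $\eta$ is small.

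The initial map has $\varepsilon$ as a direct summand on $V_0$, and the final one is $\lambda^\infty$. Reverse the path.
\end{proof}

\section{Lifting}
Fix a finite set $F\subset\cO$ and $\epsilon>0$, and write $\df=\df_F$. A $*$-linear map $\theta$ with $\df(\theta)<\epsilon$ will be called a \emph{model}.

\subsection{Homotopies}
\begin{lem}\label{lem:Lambda}
Let $I$ be an ideal in a separable unital C*-algebra $B$. There are ucp maps $\Lambda_n\colon C([0,1],B)\to B$ such that for $f,g\in C([0,1],B)$, $b\in B$ and $k\in I$:
\begin{enumerate}
\item $\Lambda_n(f)-f(0)\in I$;
\item $\Lambda_n(fg)-\Lambda_n(f)\Lambda_n(g)\to0$, $\Lambda_n(b)\to b$ and $\Lambda_n(f)k\to f(1)k$;
\item $\limsup_n\|\Lambda_n(f)\|\le\max\{\|f(1)\|,\ \sup_t\|f(t)+I\|\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(e_n)$ be a quasicentral approximate unit of $I$. Let $(g_{m,i})_{i=0}^m$ be the piecewise linear partition of unity with nodes $i/m$. Put
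\[\Lambda_n(f)=\sum_ig_{m,i}(e_n)^{1/2}f(i/m)\,g_{m,i}(e_n)^{1/2},\qquad m=m(n).\]
Then (1) holds. If $m(n)\to\infty$ slowly enough, the induced map into $\ell^\infty(B)/c_0(B)$ is the $*$-homomorphism $g\otimes b\mapsto g(e)b$, where $e=(e_n)$. As $ek=k$ for $k\in I$, we get (2), and this $*$-homomorphism vanishes on $C_0([0,1),I)$, which is (3).
\end{proof}

We apply the lemma to non-separable algebras by passing to a separable subalgebra containing the data.

\begin{cor}\label{cor:hl}
Let $(\theta_t)$ be a path of models in $B/I$. If $\theta_1$ lifts to a model in $B$, then so does $\theta_0$.
\end{cor}
\begin{proof}
Lift the path to a $*$-linear map $f\colon\cO\to C([0,1],B)$ whose value at $1$ is the given model. Then $\Lambda_n\circ f$ lifts $\theta_0$, and it is a model for large $n$.
\end{proof}

\begin{lem}\label{lem:surgery}
Let $\theta_n,\theta\colon\cO\to\cL(\cE)$ be $*$-linear, with $\theta_n(x)$ bounded and strictly convergent to $\theta(x)$ for each $x$. Let $(k_s)$ be a path of $*$-linear maps $\cO\to\cK(\cE)$. If $\sup_n\df(\theta_n)<\epsilon$ and all $\theta+k_s$ are models, then for large $n$ all $\theta_n+k_s$ are models.
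\end{lem}
\begin{proof}
Suppose that $b_n\to b$ boundedly and strictly, and that $k$ is compact. Take $e$ from a quasicentral approximate unit of $\cK(\cE)$ and put $c=(1-e)^{1/2}$. Then $b+k$ is close to $e^{1/2}(b+k)e^{1/2}+cbc$. As $1-c$ is compact, $(b_n-b)-c(b_n-b)c\to0$ in norm. So for large $n$ the element $b_n+k$ is close to $e^{1/2}(b+k)e^{1/2}+cb_nc$, and therefore
\[\limsup_n\|b_n+k\|\le\max\{\|b+k\|,\ \limsup_n\|b_n\|\}.\]
Apply this to $b_n=\theta_n(x)$ and to $b_n=\theta_n(xy)-\theta_n(x)\theta_n(y)$. In the second case the extra terms produced by $k_s$ are compact and converge in norm. The estimates are uniform in $s$ by equicontinuity.
\end{proof}

Let $\sigma=(\lambda\oplus0)^\infty$, acting on a Hilbert space $\cH$. For a unital C*-algebra $B$ put $\cH_B=\cH\otimes B$ and $\sigma_B=\sigma\otimes1$.

\begin{prop}\label{prop:close}
Let $\Pi\colon A\to\cL(\cE)$ be a $*$-homomorphism, where $\cE$ is a countably generated Hilbert $B$-module. There are an identification $\cH_B=\cE\oplus\cE'$, a model $\Pi'$ on $\cE'$ and maps $Y_n\colon\cO\to\cL(\cH_B)$ such that
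\begin{enumerate}
\item $Y_n(x)\to(\Pi\oplus\Pi')(x)$ boundedly and strictly, for each $x$;
\item each $Y_n$ is joined to $\sigma_B$ by a path of $*$-linear maps which have defect at most $\epsilon/2$ and are equal to $\sigma_B$ modulo compact operators.
\end{enumerate}
\end{prop}
\begin{proof}
Take $(y_t)$ as in Proposition \ref{prop:path} and put $\Theta_t=(y_t*\Pi)\oplus\sigma_B$. These maps are contractive on $A$, because $\Delta$ maps $A$ to $A_u\otimes A$. If the $y_t$ are sufficiently multiplicative on the first legs of $\Delta(F)$, then $\df(\Theta_t)\le\epsilon/4$. By Fell absorption and Kasparov's stabilisation theorem we may identify $\Theta_0$ with $\sigma_B$. As $\varepsilon*\Pi=\Pi$, we have $\Theta_1=\Pi\oplus\Pi'$ for a model $\Pi'$.

Apply Lemma \ref{lem:Lambda} to the ideal $\cK(\cH_B)$, including a strictly positive element of it among the data. With $f_{s,x}(t)=\Theta_{st}(x)$, put
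\[Y_{n,s}(x)=\Lambda_n(f_{s,x})-\Lambda_n(f_{0,x})+\sigma_B(x).\]
Then $Y_{n,0}=\sigma_B$ and $Y_{n,s}-\sigma_B$ is compact. The families $(f_{s,x})_s$ are compact, so $\sup_s\df(Y_{n,s})\le\epsilon/2$ for large $n$. Set $Y_n=Y_{n,1}$ and discard finitely many terms.
\end{proof}

\subsection{Absorption}
From now on $\varphi\colon A\to N$ is a $*$-homomorphism with $\tr\circ\varphi=h/2$. The factor $1/2$ leaves room for the zero summand of $\sigma$. Fix a $*$-linear lift $\tilde\varphi\colon\cO\to Q$.

\begin{lem}\label{lem:absorb}
If $(\tilde\varphi\oplus\sigma_Q)+k$ is a model for some $*$-linear $k\colon\cO\to\cK(\C\oplus\cH)\otimes J$, then $\varphi|_{\cO}$ lifts to a model in $Q$.
\end{lem}
\begin{proof}
Let $D\subset Q$ be the unital C*-algebra generated by $\tilde\varphi(\cO)$ and the matrix entries of $k(\cO)$, and put $J_0=D\cap J$. Since $q(D)=\varphi(A)+\C1$, we may realise the infinite multiple $\rho$ of the GNS representation of $(D,\tr)$ on $\cH$ in such a way that $\rho\tilde\varphi=\sigma$. Let $\Omega_1,\Omega_2,\dots$ be the cyclic vectors of its summands.

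Let $(c_n)$ be a positive sequence representing a strictly positive element of $J_0$. The spectral projections $p_n$ of $c_n$ for $(\|c_n\|_2^{1/2},\infty)$ define a projection $p\in J$ acting as a unit on $J_0$. We claim that there are $w_1,w_2,\dots\in Qp$ with
\begin{equation}\label{eq:w}
w_i^*dw_j=\delta_{ij}\tr(d)\,p,\qquad d\in D.
\end{equation}
By a diagonal argument it suffices to achieve this approximately, for $i,j\le l$ and finitely many self-adjoint $d=(d_n)$. In $\C^{k_n}$ choose $l\cdot\operatorname{rank}(p_n)$ unit vectors successively, each orthogonal to the previous ones and to their images under the $d_n$. The admissible vectors lie in a subspace of codimension $o(k_n)$. For a uniformly distributed unit vector $\xi$ in it, $\langle d_n\xi,\xi\rangle$ has mean $\tr(d)+o(1)$ and variance $O(1/k_n)$. So we can also make all these numbers close to $\tr(d)$, which proves the claim.

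By \eqref{eq:w}, $cw_j=0$ for $c\in J_0$. Hence the formulas
\[S(c\oplus0)=c,\qquad S(\rho(d)\Omega_i\otimes c)=dw_ic\]
define a $J_0$-linear map $S\colon(\C\oplus\cH)\otimes J_0\to J$ with $(S\xi)^*S\zeta=\langle\xi,\zeta\rangle$. It induces a $*$-homomorphism
\[\kappa\colon\cK(\C\oplus\cH)\otimes J_0\to J,\qquad\kappa(\xi\langle\zeta,\cdot\rangle)=S\xi(S\zeta)^*.\]
Write $\hat d=d\oplus(\rho(d)\otimes1)$. Then $S\hat d=dS$, so $\kappa(\hat dx)=d\kappa(x)$. If $\hat d$ belongs to the domain of $\kappa$, then $d\in J_0$ and $\kappa(\hat d)=d$. Therefore $\hat d+x\mapsto d+\kappa(x)$ is a well defined $*$-homomorphism from the C*-algebra $\hat D+\cK(\C\oplus\cH)\otimes J_0$ to $Q$. It takes the given model to a model lifting $\varphi$.
\end{proof}

\subsection{The lifting theorem}
\begin{thm}\label{thm:lift}
Let $\Gamma$ be a countable unimodular discrete quantum group with the Haagerup property, and let $\varphi\colon C^*_r(\Gamma)\to N$ be a $*$-homomorphism with $\tr\circ\varphi=h/2$. Then $\varphi$ lifts to a $*$-homomorphism into $Q$ if and only if $[\varphi]\in q_*KK(C^*_r(\Gamma),Q)$. In that case $h$ is MF.
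\end{thm}
\begin{proof}
Necessity is clear. Suppose that $[\varphi]=q_*[\psi_+,\psi_-]$ for a Cuntz pair over $Q$. We also write $q$ for the induced maps on adjointable operators.

The pair $(\varphi\oplus q\psi_-,\,0\oplus q\psi_+)$ has class zero. Since $K_1(N)=0$, the unitary group of $\C1+\cK\otimes N$ is connected. So Theorem \ref{thm:DE} provides $\gamma$ and a path of models
\[\chi_s=(0\oplus q\psi_-\oplus\gamma)+k_s,\qquad k_s(\cO)\subset\cK,\]
from $\chi_0=\varphi\oplus q\psi_-\oplus\gamma$ to $\chi_1=0\oplus q\psi_+\oplus\gamma$. It consists of a path of unitary conjugates followed by a short line segment.

Apply Proposition \ref{prop:close} to $\psi_-$ over $Q$ and to $\gamma$ over $N$, obtaining sequences $(Y_n)$ and $(Z_n)$. Extend $\psi_+-\psi_-$ and $k_s$ by zero on the complementary modules. By Lemma \ref{lem:surgery}, for large $n$ the map $Y_n^+=Y_n+(\psi_+-\psi_-)$ is a model over $Q$, and $(0\oplus qY_n\oplus Z_n)+k_s$ is a path of models over $N$. Using also part (2) of Proposition \ref{prop:close}, we obtain paths of models on $N\oplus\cH_N\oplus\cH_N$:
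\[\varphi\oplus\sigma_N\oplus\sigma_N\ \sim\ \varphi\oplus qY_n\oplus Z_n\ \sim\ 0\oplus qY_n^+\oplus Z_n\ \sim\ 0\oplus qY_n^+\oplus\sigma_N.\]

All these maps take values in the quotient of
\[\C1+(0\oplus\sigma_Q\oplus\sigma_Q)(A)+\cK(\C\oplus\cH\oplus\cH)\otimes Q\]
by the ideal $\cK(\C\oplus\cH\oplus\cH)\otimes J$. The last one lifts to the model $0\oplus Y_n^+\oplus\sigma_Q$. By Corollary \ref{cor:hl} the first one lifts to a model too. As $\sigma\oplus\sigma\cong\sigma$, Lemma \ref{lem:absorb} shows that $\varphi|_\cO$ lifts to a model in $Q$.

Since $F$ and $\epsilon$ were arbitrary, a diagonal argument along $\omega$ gives a lift $\Phi\colon\cO\to Q$ which is a $*$-homomorphism contractive for the reduced norm. It extends to $A$. The corner $\Phi(1)Q\Phi(1)$ is again a norm ultraproduct of matrix algebras, and its normalised trace restricts to $h$.
\end{proof}

\section{Application to the MF property}
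We now verify the condition of Theorem \ref{thm:lift} in two situations.

\begin{thm}\label{thm:MF}
Let $\Gamma$ be a countable unimodular discrete quantum group with the Haagerup property. Suppose that either
\begin{enumerate}
\item[(i)] $\Gamma$ is hyperlinear and $C^*_r(\Gamma)$ satisfies the UCT, or
\item[(ii)] $\Gamma$ is $K$-amenable and finite-dimensional $*$-representations separate the points of $\cO$.
\end{enumerate}
Then $h$ is MF. In particular $C^*_r(\Gamma)$ is an MF algebra.
\end{thm}
\begin{proof}
(i) Adding a zero summand to a trace-preserving embedding gives $\varphi\colon A\to N$ with $\tr\circ\varphi=h/2$. We have $K_0(N)=\mathbb R$ and $K_1(N)=0$.

Let $G$ be the group of integer sequences $m_n=O(k_n)$ such that each positive integer divides $m_n$ for $\omega$-almost all $n$, taken modulo sequences vanishing $\omega$-almost everywhere. It is a rational vector space. Differences of projections of prescribed ranks define a homomorphism $G\to K_0(Q)$. Its composition with $q_*$ is the surjection $(m_n)\mapsto\lim_\omega m_n/k_n$. So $q_*\colon K_0(Q)\to K_0(N)$ has an additive section $s$. By Theorem \ref{thm:RS} there is $z\in KK(A,Q)$ inducing $s\circ\varphi_*$ on $K_0$, and then $q_*z=[\varphi]$.

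(ii) Let $\tau$ be a countable convex combination of traces of finite-dimensional representations which is faithful on $\cO$. A fixed vector of the contraction $(\id\otimes\tau)(U^\alpha)$ is then fixed by $U^\alpha$. Hence the Ces\`aro means of the convolution powers of $\tau$ converge to $h$, and $h$ is a limit of traces of finite-dimensional representations. Adding zero summands, we obtain $\rho\colon A_u\to Q$ with $\tr\circ\rho=h/2$. Then $q\rho$ factors through a $*$-homomorphism $\varphi\colon A\to N$. As $A_u\to A$ is a $KK$-equivalence, $[\varphi]\in q_*KK(A,Q)$.
\end{proof}

By \cite[Corollary 5.5]{AS}, the $\langle\mathrm{Cof}\rangle$-Baum--Connes property implies the UCT for $C^*_r(\Gamma)$. This gives the following.

\begin{cor}\label{cor:BC}
Let $\Gamma$ be a countable unimodular discrete quantum group with the Haagerup and $\langle\mathrm{Cof}\rangle$-Baum--Connes properties. Then $h$ is MF if and only if $\Gamma$ is hyperlinear.
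\end{cor}

An amenable unimodular $\Gamma$ has the Haagerup property, is hyperlinear, and has a nuclear C*-algebra. So the corollary contains the quasidiagonality statement of \cite[Theorem 6.1]{AS}.

\begin{cor}
For $n\ge5$ and $1\le s\le\infty$, the reduced C*-algebras of the quantum reflection groups $H_n^{s+}$, including $S_n^+=H_n^{1+}$, are MF.
\end{cor}
\begin{proof}
Their duals are unimodular. They have the Haagerup property and are $K$-amenable by \cite{Brannan} and \cite{Voigt} for $s=1$, and by \cite{FT} in general. Their Hopf $*$-algebras are residually finite-dimensional by \cite{BCF}. Apply Theorem \ref{thm:MF} (ii).
\end{proof}

\section{Unimodularity and the quantum Rosenberg Conjecture}
In this section $\Gamma$ need not be unimodular. Assume for now that it is finitely generated, so that $\cO$ is generated as a $*$-algebra by the entries of a unitary representation $U=(u_{ij})$. By \cite{Wor}, in a suitable orthonormal basis there are real numbers $a_i$ such that
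\[\tilde U=(e^{a_i-a_j}u_{ij}^*)_{i,j}\]
is unitary as well. Let $X$ be the finite family of entries $u_{ij}$ with $a_i\ne a_j$, and let $I$ be the $*$-ideal it generates. Then $\cR=\cO/I$ is the Hopf $*$-algebra of the \emph{maximal unimodular quotient} of $\Gamma$ \cite{Soltan}. In particular $\Gamma$ is unimodular exactly when $I=0$.

We will show that in any matrix model the elements of $X$ are square summable at a suitable scale, and then compare the unitarity relations of $U$ and $\tilde U$.

\begin{lem}\label{lem:small}
Suppose that the maximal unimodular quotient of $\Gamma$ is a group or has subexponential growth. Then for every $\epsilon>0$, each $x\in X$ is a finite sum
\[x=\sum_ry_rx_rz_r+w,\]
with $x_r\in X$, $y_r,z_r\in\cO$, $w\in I^2$ and $\sum_r\|y_r\|_u\|z_r\|_u\le\epsilon$.
\end{lem}
\begin{proof}
Decompose $U$ into blocks $U_{ab}$ according to the values of the $a_i$, and fix $a\ne b$. Let $u$ and $v$ be the images of $U_{aa}$ and $U_{bb}$ over $\cR$. These matrices are unitary, and so are their entrywise adjoints $\bar u$ and $\bar v$. Let $B$ and $C$ be the images of $U_{ab}$ and $U_{ba}$ over the $\cR$-bimodule $I/I^2$. The $(a,b)$ blocks of $U^*U=1$ and $\tilde U^*\tilde U=1$ give
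\[C^*=-u^*Bv^*,\qquad\bar C^*=-e^{2(a-b)}\,\bar u^*\bar B\bar v^*.\]
Take entrywise adjoints in the second identity and compare with the first:
\[\sum_{k,l}u_{ki}^*B_{kl}v_{jl}^*=e^{2(a-b)}\sum_{k,l}v_{jl}^*B_{kl}u_{ki}^*.\]
Regard $I/I^2$ as a left module over $\cR\otimes\cR^{\op}$. The last identity reads $LB=e^{2(a-b)}L'B$, where
\[L_{ij,kl}=u_{ki}^*\otimes(v_{jl}^*)^{\op},\qquad L'_{ij,kl}=v_{jl}^*\otimes(u_{ki}^*)^{\op}.\]
Both matrices are unitary, because $u,v,\bar u,\bar v$ are. With $\Theta=L^*L'$ and the appropriate sign we therefore have, for every $m$,
\begin{equation}\label{eq:theta}
B=e^{-2m|a-b|}\,\Theta^{\pm m}B.
\end{equation}

We estimate the entries of $\Theta^{\pm m}$ in the projective tensor norm formed from the universal C*-norm of $\cR$. If the quotient is a group, then in suitable bases $u$ and $v$ are diagonal with group elements as entries, and these norms are bounded in $m$.

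In general the entries lie in $\cR_{2m}\otimes\cR_{2m}^{\op}$, where $\cR_{2m}$ is spanned by the products of at most $2m$ entries of $U$ and $\bar U$. They have $L^2$-norm at most $1$ for the Haar trace. Expand them in the orthonormal basis of normalised coefficients of irreducible representations $\beta$, whose universal norms are at most $\sqrt{n_\beta}$. By the Cauchy--Schwarz inequality their projective norms are at most
\[\sum_\beta n_\beta^3\le(\dim\cR_{2m})^{3/2}.\]

In either case the exponential factor in \eqref{eq:theta} prevails for large $m$. Finally, elements of $\cR$ lift to $\cO$ with almost the same universal norm, and the choice of lifts affects only $w$.
\end{proof}

\begin{thm}\label{thm:unimod}
Let $\Gamma$ be a finitely generated discrete quantum group whose maximal unimodular quotient is a group or has subexponential growth. Then every $*$-homomorphism from $\cO$ to an MF algebra factors through $\cR$. In particular, if some C*-completion of $\cO$ is MF, then $\Gamma$ is unimodular.
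\end{thm}
\begin{proof}
Cutting down by a projection, we may consider a unital $*$-homomorphism $\pi$ into a norm ultraproduct of matrix algebras. Represent it by $*$-linear maps $\pi_n$. All limits in $n$ are taken along $\omega$. Suppose that $\pi(X)\ne0$.

Write $s_1(T)\ge s_2(T)\ge\cdots$ for the singular values of a matrix $T$. Recall that $\sum_{j\le k}s_j(\cdot)$ is a unitarily invariant norm, and that
\[\sum_{j\le k}s_j(ST)\le\sum_{j\le k}s_j(S)s_j(T).\]
Let $t_j=t_j(n)$ be the singular values of $\bigoplus_{x\in X}\pi_n(x)$. We may assume that $t_j\le2$.

Apply Lemma \ref{lem:small} with $\epsilon=1/(4|X|)$. Each $w$ is a finite sum of products $yxy'x'y''$ with $x,x'\in X\cup X^*$. Applying $\pi_n$ and summing over $X$, we find a constant $C$ and $\eta_n\to0$ such that
\[\sum_{j\le k}t_j\le\frac12\sum_{j\le k}t_j+\frac C2\sum_{j\le k}t_j^2+\frac{k\eta_n}2\]
for almost all $n$ and all $k$. Thus
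\begin{equation}\label{eq:KF}
\sum_{j\le k}t_j\le C\sum_{j\le k}t_j^2+k\eta_n.
\end{equation}
For $k=1$ this gives $\lim t_1\ge1/C$. Put $\delta=1/(4C)$ and let $\nu_n=\#\{j:t_j>\delta\}$, so that $\nu_n\ge1$ for almost all $n$.

Fix $t>0$ and take $k=\#\{j:t_j>t\}$ in \eqref{eq:KF}. When $\eta_n\le t/4$, the last term is at most a quarter of the left hand side. The same holds for the contribution of the $t_j\le\delta$ to the sum of squares. Hence
\begin{equation}\label{eq:sum}
\sum_{t_j>t}t_j\le8C\nu_n\qquad\text{for almost all }n.
\end{equation}

For a bounded sequence $T=(T_n)$ of possibly rectangular matrices define
\[m(T)=\lim_{t\to0}\lim_n\frac1{\nu_n}\sum_j(s_j(T_n)-t)_+^2\in[0,\infty].\]
The inner sum is the squared Hilbert--Schmidt distance from $T_n$ to the operator norm ball of radius $t$. It follows that $m$ is unchanged by adding a norm null sequence, and that $m(cT)=|c|^2m(T)=m(cT^*)$. Moreover, for block matrices with at most $d$ rows and columns of blocks,
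\[m(T)=\sum_{i,j}m(T_{ij}).\]
Indeed, the ball of radius $t$ lies in the product of the balls of radius $t$ for the blocks, which in turn lies in the ball of radius $dt$.

For $a_i\ne a_j$ put $m_{ij}=m((\pi_n(u_{ij}))_n)$. These numbers are finite by \eqref{eq:sum}. Their sum is at least $\delta^2$ by the choice of $\nu_n$.

If $W$ is a unitary matrix and $P$ a projection, then $PW(1-P)$ and $(1-P)WP$ have the same non-zero singular values. This holds because $V=PWP$ is a square matrix, so that $P-VV^*$ and $P-V^*V$ are unitarily equivalent. Both $\pi_n(U)$ and $\pi_n(\tilde U)$ differ from unitaries by null sequences. Hence for every real $c$ different from all the $a_i$,
\[\sum_{a_i>c>a_j}m_{ij}=\sum_{a_i>c>a_j}m_{ji},\qquad\sum_{a_i>c>a_j}e^{2(a_i-a_j)}m_{ij}=\sum_{a_i>c>a_j}e^{-2(a_i-a_j)}m_{ji}.\]
The weights on the left of the second identity exceed $1$, and those on the right are less than $1$. All terms being finite, they must vanish. Varying $c$ gives $m_{ij}=0$ whenever $a_i\ne a_j$, a contradiction.
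\end{proof}

The hypothesis holds, for instance, when the $a_i$ are distinct, since $\cR$ is then generated by group-like unitaries. The conclusion also applies to any quantum group containing a non-unimodular quantum subgroup as in the theorem, because the MF property passes to subalgebras.

\begin{cor}
Let $\Gamma$ be a countable discrete quantum group of subexponential growth. If $C^*_r(\Gamma)$ is quasidiagonal, then $\Gamma$ is unimodular. If $\Gamma$ has the $\langle\mathrm{Cof}\rangle$-Baum--Connes property, then $C^*_r(\Gamma)$ is quasidiagonal if and only if $\Gamma$ is unimodular.
\end{cor}
\begin{proof}
Subexponential growth passes to quantum subgroups and quotients, and a non-unimodular quantum group has a finitely generated non-unimodular subgroup. So the first claim follows from Theorem \ref{thm:unimod}. A unimodular quantum group of subexponential growth is amenable \cite{BV}, and the second claim follows from \cite[Theorem 6.1]{AS}.
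\end{proof}

The hypothesis of Theorem \ref{thm:unimod} is used only in Lemma \ref{lem:small}. If the conclusion of that lemma holds for all finitely generated amenable quantum groups, then by \cite[Theorem 6.1]{AS} quasidiagonality of $C^*_r(\Gamma)$ always implies unimodularity. We do not know whether it does.

\end{document}
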